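\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$\bigskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newcommand{\bdd}{\partial}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\wind}{{\rm wind}}
\newcommand{\wrap}{{\rm wrap}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Dehn surgery on knots of winding number zero\\ and arbitrary wrapping number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Seifert fibered surgeries on hyperbolic knots of winding number zero in a solid torus. Wu showed that for wrapping number 2 only the Whitehead knot has one. For arbitrary wrapping number, the other knots that have one form five explicit infinite families, and each of these knots has exactly one. We also show that Wu's theorem on knots with incompressible frontier holds for every wrapping number, and that under its hypothesis there is no exceptional surgery once the wrapping number exceeds 2.
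\end{abstract}

\section{Introduction}

Let $K$ be a hyperbolic knot in a solid torus $V$, and let $(V,K,r)$ be the result of Dehn surgery along a slope $r$, always assumed nontrivial. The surgery is {\em exceptional\/} if $(V,K,r)$ is not hyperbolic. Berge and Gabai \cite{Be,Ga2} determined when it is a solid torus, and Scharlemann \cite{Sch} proved that it is never reducible. Miyazaki and Motegi \cite{MM} proved that Seifert fibered surgeries are integral.

The {\em wrapping number\/} $\wrap(K)$ is the least number of points in which $K$ meets a meridian disk, and the {\em winding number\/} $\wind(K)$ counts these points with signs. Choose a disk $D$ realizing $\wrap(K)$. Let $X$ be the exterior of $D\cup K$ and $\bdd_hX$ its frontier in $V$. The main theorem of Wu \cite{Wu} concerns knots with $\wrap(K)=2$ and $\bdd_hX$ incompressible in $X$. Apart from the Whitehead knot, such a knot has at most one exceptional surgery, and that surgery is toroidal and integral. The incompressibility is automatic if $\wrap(K)=2$ and $\wind(K)=0$, so among those knots only the Whitehead knot has a Seifert fibered surgery.

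Other knots of winding number zero do have Seifert fibered surgeries. Examples appear in the work of Mattman, Miyazaki and Motegi \cite{MMM} on the $(-3,3,5)$ pretzel knot, and in Ichihara's classification \cite{Ich} for components of 2-bridge links. Our main result finds all of them, with no assumption on $\wrap(K)$ or on $\bdd_hX$. Example \ref{ex} constructs one knot of wrapping number $2k$ from each line of the following table and each allowed $k\geq2$. In the last two lines $a_2,a_3$ are ordered so that $a_3$ is prime to $a_1+a_2+a_3$.

\begin{center}
\begin{tabular}{c|c|c|c|c|c}
type & $k$ & $a_1$ & $a_2,\ a_3$ & $|r|$ & orbifold of $(V,K,r)$\\ \hline
I & any & $k$ & $k,\ 1$ & $2k+1$ & $D^2(2k+1,2k+1)$\\
II & any & $k$ & $1,\ k$ & $2k+1$ & $D^2(2k+1,2k+1)$\\
III & odd & $k$ & $2,\ k$ & $k+1$ & $D^2(2k+2,k+1)$\\
IV & any & $2k+1$ & $\{k,k+1\}$ & $1$ & $D^2(2,2k+1)$\\
V & $3\nmid k+1$ & $k+1$ & $\{k,k+2\}$ & $1$ & $D^2(3,k+1)$
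\end{tabular}
\end{center}

\noindent{\bf Theorem \ref{main}.} {\em A hyperbolic knot $K\subset V$ with $\wind(K)=0$ has a Seifert fibered surgery if and only if, up to homeomorphism of $V$, it is the Whitehead knot or a knot of type I--V. The knots of types I--V are pairwise inequivalent. Each has exactly one Seifert fibered surgery, as given in the table.}
\bigskip

For instance there are exactly three such knots of wrapping number 4, and five of wrapping number 6. In the language of \cite{DMM}, the theorem classifies the hyperbolic seiferters of linking number zero whose exteriors become Seifert fibered.

The second result is much easier. It shows that the hypothesis $\wrap(K)=2$ can be deleted from Wu's theorem, and that all the knots in the table have compressible $\bdd_hX$.

\bigskip\noindent{\bf Theorem \ref{wrap3}.} {\em If $K\subset V$ is hyperbolic, $\wrap(K)\geq3$, and $\bdd_hX$ is incompressible in $X$, then $K$ has no exceptional surgery.}
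\bigskip

When $\bdd_hX$ is compressible, we do not treat toroidal surgeries or nonzero winding number.

The proof of Theorem \ref{main} starts from theorems of Gabai \cite{Ga1}, Ni \cite{Ni} and Scharlemann--Thompson \cite{ST}. They put the dual knot on a fiber of a surface bundle with periodic monodromy. In Section 4 a signature computation determines the monodromy. In Section 5 we show that many consecutive translates of the dual knot are disjoint on the fiber, and in Section 6 this determines the knot.

\section{Preliminaries and examples}

Write $E=V-\Int N(K)$, and let $K_r$ be the dual knot in $(V,K,r)$. A manifold $W$ cut along a surface $F$ is denoted by $W|F$. If $c_1,\dots,c_j$ are disjoint curves on a surface $S$, then $S[c_1,\dots,c_j]$ is obtained by cutting along them and capping off with disks.

Let $S$ be an oriented surface of genus $k\geq1$ with one boundary component, $\phi$ an orientation preserving homeomorphism of $S$, and $c\subset S$ an oriented simple closed curve. Put $c_j=\phi^j(c)$ and $W_\phi=S\times I/(x,0)\sim(\phi(x),1)$. Let $Z(\phi,c)$ be obtained from $W_\phi$ by surgery on $c\times0$ along the framing given by the fiber, and let $K(\phi,c)\subset Z(\phi,c)$ be the dual knot. The next lemma uses the familiar exchange of disjoint handles, as in \cite{CG}.

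\begin{lemma}\label{handles}
Suppose $c_0,\dots,c_{m-1}$ are disjoint and homologically independent, $m\geq1$, and put $\Sigma=S[c_1,\dots,c_{m-1}]$. Then $Z=Z(\phi,c)$ contains a surface $S_m\cong S[c_0,\dots,c_{m-1}]$, with boundary parallel to $\bdd S$, which meets $K(\phi,c)$ in $2m$ points. The manifold $Z|S_m$ is $\Sigma\times I$ with 2-handles attached along $c_0\times0$ and $c_m\times1$.

If $m=k$ and $|c_0\cap c_k|=1$, the intersection being transverse, then $Z$ is a solid torus with meridian disk $S_k$.
\end{lemma}

\proof We show also that the knot appears in $Z|S_m$ as the two cocores together with one $I$-fiber over each capping disk of $\Sigma$. For $m=1$, cap off the fiber containing $c$ by two meridian disks of the surgery solid torus.

Suppose the description holds for $m$ and $c_0\cap c_m=\emptyset$. Extend the cores of the two handles vertically and compress $\Sigma\times\frac12$ along them. This gives $S_{m+1}$, which meets the knot $(2m-2)+4$ times. It splits $Z|S_m$ into a collar of $\Sigma[c_0]$ with a 2-handle along $c_m$, and a collar of $\Sigma[c_m]$ with a 2-handle along $c_0$. Regluing these pieces by $\phi:\Sigma[c_0]\to\Sigma[c_m]$ gives the description for $m+1$.

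In the last statement $S_k$ is a disk, $\Sigma$ is a once punctured torus, and $Z|S_k$ is a ball. \qed

Let $a_1,a_2,a_3$ be positive integers with $a_3$ prime to $N=a_1+a_2+a_3$. Take the $N$-fold cyclic cover of $S^2$ branched at $z_1,z_2,z_3$, with deck group generated by $\phi$, in which a positive loop about $z_i$ has monodromy $\phi^{a_i}$. Removing an invariant open disk over $z_3$ gives a surface $S$. Put $d_i=\gcd(a_i,N)$ and $p_i=N/d_i$. Then $W_\phi$ is Seifert fibered over $D^2(p_1,p_2)$, and the genus $k$ of $S$ is given by
\begin{equation}\label{genus}
2k=N+1-d_1-d_2 .
\end{equation}

Let $\|j\|$ be the distance from $j$ to $N\Z$. Suppose $\gamma$ is a generic closed curve in $S^2-\{z_1,z_2,z_3\}$ with trivial monodromy, and $c\subset S$ is a lift. A double point cuts $\gamma$ into two loops with monodromies $\phi^{\pm j}$; call $\|j\|$ its {\em weight}. The curve $c$ is simple exactly when no weight is $0$. For $0<j<N/2$, the points of $c_0\cap c_j$ correspond to the double points of weight $j$.

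\begin{example}\label{ex}{\rm
Take a triple from the table. By (\ref{genus}), $S$ has genus $k$.

(1) In types I, II and III let $\gamma$ be a figure eight whose lobes surround the two points $z_i$ with $a_i=k$. Its monodromy is trivial, and its double point has weight $k$.

(2) In types IV and V let $\gamma$ be the usual three crossing projection of the trefoil, with one $z_i$ in each two-sided region. Its monodromy is $\phi^{\pm(a_1+a_2+a_3)}=1$. Its double points have weights $a_1,a_2,a_3$.

In each case $c$ is simple, $c_0,\dots,c_{k-1}$ are disjoint, and $c_0$ crosses $c_k$ once. Hence the intersection matrix of $c_0,\dots,c_{2k-1}$ is unimodular, and these curves form a basis of $H_1(S)$. By Lemma \ref{handles}, $V=Z(\phi,c)$ is a solid torus. We call $K=K(\phi,c)$ the knot of the given {\em type}.}
\end{example}

\begin{prop}\label{exist}
A knot $K$ of type I--V is hyperbolic, with $\wind(K)=0$ and $\wrap(K)=2k$. It has the Seifert fibered surgery listed in the table.
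\end{prop}

\proof A fiber disjoint from $c$ is bounded by a meridian of $V$, so $\wind(K)=0$. Lemma \ref{handles} gives $\wrap(K)\leq2k$. Conversely, tubing $D$ along $K$ gives a surface of genus $\wrap(K)/2$ in $E\subset W_\phi$ homologous to the fiber, and fibers minimize genus.

By construction $W_\phi=(V,K,r)$ for an integer $r$. The torsion subgroup of $H_1(W_\phi)=\Z\oplus\Z/r$ has order $\gcd(p_1,p_2)$, and its rank is one, as for any orientable Seifert fibered space over $D^2(p_1,p_2)$. This gives $|r|$.

An essential curve that can be isotoped off each $c_j$ is parallel to $\bdd S$. Indeed it is null-homologous, hence separating. In each type $|c_0\cap c_a|=1$ for some $a$ prime to $N$, so all the $c_j$ lie on the same side of it, and that side has genus $k$.

Let $S_0$ be the part in $E$ of the fiber containing $c$. It is incompressible and $E|S_0=S\times I$, so $E$ is irreducible. Let $T$ be an incompressible torus meeting $S_0$ minimally. Each annulus of $T|S_0$ is vertical, or is parallel to an annulus in $S\times\bdd I$ containing $c_0\times0$ or $c_1\times1$.

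If all are vertical, $T\cap S_0$ is $\phi$-invariant up to isotopy and misses $c$, so $T$ is parallel to $\bdd V$. If none is vertical, $T$ is parallel to $\bdd N(K)$. Otherwise some $j>0$ successive vertical annuli join two nonvertical ones. Then $c_1,\dots,c_j$ can be isotoped off $c_0$, and $c_j$ is parallel to $c_0$, contradicting $c_0\cdot c_k=\pm1$. Thus $E$ is atoroidal. It is not Seifert fibered, since it contains an essential surface of negative Euler characteristic missing $\bdd N(K)$. By Thurston's theorem $E$ is hyperbolic. \qed

\section{Surgery on $K\subset V$ with $\wrap(K)\geq3$}

In this section $K$ is hyperbolic, $w=\wrap(K)\geq3$, and $F=\bdd_hX$ is incompressible in $X$. Put $Y=N(D\cup K)$ and $P=D\cap E$. The following is a standard count on an intersection graph.

\begin{lemma}\label{count}
$(V,K,r)$ is irreducible and atoroidal, and $F$ is incompressible in it.
\end{lemma}

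\proof By the minimality of $w$, $P$ is incompressible. Since $(Y\cap E)|P\cong F\times I$, the surface $F$ is incompressible in $E$. Also $E|P\cong X$, with $F$ corresponding to the union of two copies of $P$ and $w$ annuli from $\bdd N(K)$.

Suppose $Q$ is an essential sphere, an essential torus, or a compressing disk for $F$, chosen among those of its kind to minimize $t=|Q\cap K_r|$. Then $t>0$. As usual we may assume that no arc of $P\cap Q$ is boundary parallel in $P$, and that no circle of $P\cap Q$ bounds a disk in $Q\cap E$. The arcs form a graph in $\Int Q$ with $t$ vertices, each of valence at least 3. The Euler characteristics of its faces add up to at least $\chi(Q)+t/2>0$, so some face is a disk. In $E|P$ its boundary alternates between essential arcs in the copies of $P$ and spanning arcs of the annuli. It is therefore essential in $F$, a contradiction. \qed

\begin{thm}\label{wrap3}
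If $K\subset V$ is hyperbolic, $\wrap(K)\geq3$, and $\bdd_hX$ is incompressible in $X$, then $K$ has no exceptional surgery.
\end{thm}

\proof By Lemma \ref{count} an exceptional $(V,K,r)$ is Seifert fibered. The components of $F$ have negative Euler characteristic, so $F$ is horizontal \cite{Wa}, and $X$ and $(Y,K,r)$ are $I$-bundles.

If $F$ is connected, $X$ is a twisted $I$-bundle. As in \cite[Lemma 3.1]{Wu}, its zero section and a meridian disk then form a closed nonorientable surface in $V$, which is impossible. If $F$ is disconnected, each component has $w/2\geq2$ tubes. Their meridians are independent in the homology of that component, but are homologous up to sign in $(Y,K,r)$. So $(Y,K,r)$ is not a product, again a contradiction. \qed

\section{Surgery on $K\subset V$ with $\wind(K)=0$}

From now on $K$ is hyperbolic, $\wind(K)=0$, and $(V,K,r)$ is Seifert fibered. Let $S\subset E$ be a connected orientable surface bounded by a meridian of $V$, of least possible genus $k$. Then $k\geq1$. The surface $S$ minimizes the Thurston norm, since extra boundary curves of a homologous surface can be joined in pairs by annuli. We use two known theorems.

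\begin{itemize}
\item \cite[Corollary 2.4]{Ga1}. Let $W$ be an atoroidal Haken manifold bounded by tori. A norm minimizing surface missing a boundary torus $T$ stays norm minimizing and incompressible in all but at most one Dehn filling on $T$.
\item \cite{ST}; see also \cite{Ni}. Suppose $S\times0$ compresses after a nontrivial surgery on a knot in $S\times I$. Then an annulus joins the knot to an essential simple closed curve in $S\times0$, and this annulus determines the surgery slope.
\end{itemize}

\begin{lemma}\label{fiber}
There are a periodic map $\phi$ of $S$ and a curve $c$ such that $(V,K,r)=W_\phi$ and $(V,K)=(Z(\phi,c),K(\phi,c))$. In particular $r$ is an integer.
\end{lemma}

\proof Since $S$ compresses in $V$, it is incompressible in $(V,K,r)$ by the first theorem. So it is horizontal, and being nonseparating it is the fiber of a bundle with periodic monodromy. Now $V|S$ is obtained from $S\times I$ by surgery on $K_r$, and one copy of $S$ compresses in it. Apply the second theorem. \qed

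Put $u_j=c_0\cdot c_j$, the algebraic intersection number.

\begin{lemma}\label{homology}
(1) Any $2k$ consecutive curves $c_j$ form a basis of $H_1(S)$. Moreover $u_j=0$ for $|j|<k$, and $u_k=\pm1$.

(2) For one orientation of $S$, the pair $(S,\phi)$ arises from a triple $(a_1,a_2,a_3)$ as in Section 2.
\end{lemma}

\proof (1) The universal cover $\tilde V$ is obtained from $S\times\mathbb R$ by surgery on the curves $c_j\times j$. Thus $H_1(S)/\langle c_j\rangle$ is a quotient of $H_1(\tilde V)=0$, and the first claim follows from the Cayley--Hamilton theorem. Let $h>0$ be least with $u_h\neq0$. As $c_0,\dots,c_{h-1}$ span an isotropic subspace, $h\leq k$.

Suppose $h<k$. Choose a nonzero $\xi_0\in H_1(S;\mathbb Q)$ orthogonal to $c_{-h},\dots,c_{h-1}$. Since $u_h\neq0$, we can extend it in both directions to a sequence $\xi_j$ such that $\xi_j$ is orthogonal to $c_{j-h},\dots,c_{j+h-1}$ and $\xi_{j+1}-\xi_j\in\mathbb Qc_j$. Intersection with $\xi_j$ is a cohomology class on $S\times[j-1,j]$. Adjacent classes agree on $(S-c_j)\times j$ and vanish on the surgery slope. They define a nonzero class in $H^1(\tilde V;\mathbb Q)$, which is absurd. So $h=k$. The intersection matrix of the basis has determinant $u_k^{2k}$, so $u_k=\pm1$.

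(2) Let $N$ be the order of $\phi$. By (1), $\phi_*$ has a cyclic vector, so its eigenvalues are simple. The eigenvalue $1$ has multiplicity twice the genus of $S/\phi$, so $S/\phi$ is a disk. It has $n\geq2$ cone points because $\chi(S)<0$. A primitive $N$-th root of unity has multiplicity $n-1$, by the Euler characteristic of the $n$-punctured disk with twisted coefficients. So $n=2$. Write the monodromies about the cone points and the boundary as $\phi^{a_i}$, with $0<a_i<N$ and $N\mid\sum a_i$. Then $a_3$ is prime to $N$ since $\bdd S$ is connected. Reversing the orientation replaces $a_i$ by $N-a_i$, so we may assume $\sum a_i=N$. \qed

If $k=1$, then $c_0$ and $c_1$ meet once after isotopy, and $\wrap(K)=2$ by Lemma \ref{handles}. Since $W_\phi$ is small Seifert fibered, $K$ is then the Whitehead knot by \cite{Wu}. {\em We assume from now on that $k\geq2$.}

Put $\theta_i=a_i/N$. Call $j\in\{0,\dots,N-1\}$ {\em regular\/} if no $j\theta_i$ is an integer. By (\ref{genus}) there are $2k$ regular values. For these, the fractional parts $\{j\theta_i\}$ add up to $1$ or $2$; put $s(j)=1$ or $s(j)=-1$ respectively. Thus $s(1)=1$.

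\begin{lemma}\label{alt}
The signs $s(j)$ alternate as $j$ runs through the regular values.
\end{lemma}

\proof Let $\zeta=e^{2\pi i/N}$. The closed surface is the curve $y^N=z^{a_1}(1-z)^{a_2}$, with $\phi(z,y)=(z,\zeta y)$. We recall the classical description of its cohomology. If $s(j)=1$, the form $z^{\{j\theta_1\}-1}(1-z)^{\{j\theta_2\}-1}dz$ is holomorphic, with eigenvalue $\zeta^j$. As $s(N-j)=-s(j)$, these forms and their conjugates are a basis of $H^1$. So the eigenvalues are the $\zeta^j$ with $j$ regular, and $i\int\omega\wedge\bar\omega$ has sign $s(j)$ on the $\zeta^j$-eigenspace.

Put $u(t)=\sum_{n=0}^{N-1}u_nt^n$. By Lemma \ref{homology} the class dual to $c$ has a nonzero component in each eigenspace. Hence $u(\zeta^j)=0$ if $j$ is not regular, and otherwise $iu(\zeta^j)$ is a nonzero real number of sign $\varepsilon s(j)$, with $\varepsilon$ independent of $j$.

Since $u_{N-n}=-u_n$, the polynomial $t^{-k}u(t)$ has degree $N-2k$. Its roots are therefore exactly the $N-2k$ points $\zeta^j$ with $j$ not regular, and they are simple. So the real function $f(x)=ie^{-\pi ix}u(e^{2\pi ix/N})$ changes sign on $(0,N)$ exactly at the integers that are not regular. Between consecutive regular values $j<j'$ it changes sign $j'-j-1$ times. As $f(j)=(-1)^jiu(\zeta^j)$, we get $s(j')=-s(j)$. \qed

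\begin{lemma}\label{triples}
Up to exchanging $a_1$ and $a_2$, the triple is in the table.
\end{lemma}

\proof Assume $p_1\leq p_2=q$. We use Lemma \ref{alt} throughout.

{\em Case 1: $p_1=2$.} Here $q\geq5$, as $k\geq2$. Write $\theta_2=\frac14+\epsilon$, with $0<|\epsilon|<\frac14$. For odd $j<q$, alternation says that $j\epsilon$ is at distance less than $\frac14$ from $\Z$. By induction $|j\epsilon|<\frac14$ for these $j$, so $(q-2)|\epsilon|<\frac14$. The integer $4q\epsilon$ is therefore $\pm1$. This is type IV.

{\em Case 2: $p_1=3$.} Here $q\geq4$, and $s(2)=-1$ gives $\theta_i<\frac12$ for all $i$. So $\theta_1=\frac13$ and $\theta_2=\frac13+\epsilon$, with $0<|\epsilon|<\frac16$. For $j<q$ prime to 3, alternation says that $j\epsilon$ is at distance less than $\frac13$ from $\Z$. As before $(q-2)|\epsilon|<\frac13$, so $3q\epsilon=\pm1$. This is type V.

{\em Case 3: $p_1\geq4$.} For the rest of this proof renumber so that $\theta_1\geq\theta_2\geq\theta_3$, and put $n=\gcd(a_3,N)$. From $s(2)=-1$ and $s(3)=1$ we get
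$$\textstyle\frac13<\theta_2\leq\theta_1<\frac12 .$$
Let $\theta=(\theta_1,\theta_2,\theta_3)$ and $\Lambda=\Z^3+\Z\theta$. Then
\begin{quote}
$(*)$ if $v\in\Lambda$ has positive coordinates with sum $1$, then $v_i+\theta_i\leq1$ for all $i$.
\end{quote}
Indeed $v\equiv j\theta$ with $s(j)=1$, and if $v_i+\theta_i>1$ then $j+1$ is regular and $s(j+1)=1$. Note that $(w,-w,0)\in\Lambda$ exactly when $w\in\frac1n\Z$. We claim that $\theta_1=\theta_2$. Suppose not.

First let $n\leq2$. Write vectors of $\Lambda$ as $xe_1+ye_2+z\theta$. For $e_3$ we have $x-y=(\theta_2-\theta_1)/\theta_3\in(-1,0)$, so some multiple of $e_3$ has $x-y\in[\frac13,\frac23]+\Z$. For this vector $z\notin\Z$, because $n\leq2$. Reducing $x,y,z$ modulo 1, after changing all signs if necessary, we obtain $v\in\Lambda$ with $x,y\geq0$, $z>0$, $x+y+z=1$ and $|x-y|\geq\frac13$. We will use only $\theta_1,\theta_2>\frac13$, so may assume $x-y\geq\frac13$. If $2x-y\geq1$, then
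$$v_1+\theta_1=x+(2-x-y)\theta_1>(2+2x-y)/3\geq1 .$$
If $2x-y<1$, then $v'=e_1+\theta-v$ has $v'_3>0$ and
$$v'_2>(x-2y)/3>0,\qquad v'_1+\theta_1>1+(1-2x+y)/3>1 .$$
Both contradict $(*)$.

Next let $n\geq3$. By $(*)$ applied to $\theta\pm(w,-w,0)$, no multiple of $1/n$ lies in
$$(1-2\theta_1,\theta_2)\cup(1-2\theta_2,\theta_1)=(1-2\theta_1,\theta_1).$$
The interval $[\frac15,\frac25]$ always contains such a multiple, and $[\frac14,\frac38]$ does unless $n=5$. So $\theta_1\leq\frac25$ and $\frac15<\theta_3<\frac13$, and $n=5$ if $\theta_1>\frac38$.

If $\theta_1<\frac25$, then $s(5)=-1$, so 4 is not regular and $\theta_3=\frac14$. Then $\theta_1>\frac38$ and $N=4n=20$, but $(\frac38,\frac25)$ contains no multiple of $\frac1{20}$. If $\theta_1=\frac25$, then $\Lambda$ contains $(\frac45,w,\frac15-w)$ for all $w$ in a coset of $\frac5N\Z$, so $N\leq25$ by $(*)$. As $n=5$, the denominator of $\theta_3$ is at most 5, and $\theta=(8,7,5)/20$. But now 3 and 6 are consecutive regular values with $s(3)=s(6)=1$. This proves the claim.

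Thus $a_1=a_2$ is prime to $N$, and $n=\gcd(2,N)$. Every $j$ with $0<j<N/n$ is regular, with $s(j)=(-1)^{j+1+\lfloor j\theta_3\rfloor}$. Alternation forces $\lfloor j\theta_3\rfloor=0$ for all these $j$, so $a_3=n$. Restoring the numbering gives types I, II and III. \qed

\begin{prop}\label{one}
$K$ has no Seifert fibered surgery other than $r$.
\end{prop}

\proof Any such slope $r'$ is an integer, and its monodromy $\psi$ on $S$ also comes from the table. Up to isotopy $\psi=\tau^n\phi$, where $\tau$ is the Dehn twist along $c$ and $n=\pm(r'-r)$. By Lemma \ref{homology}, for $1\leq j\leq k$ we have
$$\psi_*^j(v)=\phi_*^j(v)\pm n\sum_{i=0}^{j-1}(\phi_*^j(v)\cdot c_i)\,c_i .$$
So the traces of $\psi_*^j$ and $\phi_*^j$ agree for $j<k$, and differ by $\pm nk$ for $j=k$.

By the Lefschetz formula, for $0<j<N$ the trace of $\phi_*^j$ is $1$ minus the sum of those of $d_1,d_2$ that divide $j$. For $j=1$ this is $-1,-1,0,1,1$ in the five types. For $j=2$ it is $-1$ in type IV and $1$ in type V, and type V requires $k\geq3$. Thus the traces for $j<k$ determine $d_1,d_2$, and hence the trace for $j=k$. So $n=0$. \qed

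\section{Bigons on the fiber}

We now show that the equalities in Lemma \ref{homology}(1) hold geometrically. Give $S$ a $\phi$-invariant hyperbolic metric with geodesic boundary, and make $c$ a geodesic. Let $m>0$ be least with $c_0\cap c_m\neq\emptyset$. Then $m\leq k<N/2$, and $c_i\cap c_j=\emptyset$ whenever $0<\|i-j\|<m$.

Let $n-h\geq m$. A {\em bigon of type $(h,n)$\/} is a compact planar region $B\subset\Int S$ of the following form. One boundary component consists of two {\em sides\/} $\alpha\subset c_h$ and $\beta\subset c_n$, meeting at two convex corners. The others, called {\em caps}, are curves $c_i$ with $n-m<i<h+m$. A priori $B$ may lie on both sides of a cap. Our aim is to prove that there are no bigons. We begin with three observations.

(B1) Every bigon has a cap, because its sides are geodesic.

(B2) A curve $c_l$ with $n-m<l\leq n$ which is not a cap is not contained in $B$, since it is homologically independent of the caps. In particular $c_i$ misses $\Int B$ for $n-m<i<h+m$.

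(B3) Take an arc from $\bdd S$ to a nonsingular point of $\bigcup c_j$, with interior missing this union. Orient $c$ so that the arc arrives from the right. By translating the arc we see that every bigon lies only on the left of each of its caps.

If $c_j=c_0$ as sets with $j\not\equiv0\pmod N$, their orientations are opposite, as otherwise $\phi^j$ would act trivially on homology. Then both sides of each curve are reached by arcs as in (B3), and there are no bigons. So in the next three lemmas we assume that $c_0,\dots,c_{N-1}$ are distinct.

Let $\delta\subset S/\phi$ be the geodesic arc orthogonal to the boundary that separates $z_1$ from $z_2$. If $p_1=2$, use instead the frontier of a thin neighborhood of the shortest path from $z_1$ to the boundary. Move $\delta$ slightly off the images of the crossings of the $c_j$. Its preimage consists of $N$ {\em walls}, which cut $S$ into disks called {\em polygons}. A polygon over $z_i$ has $p_i$ walls, and $\phi^{a_i}$ rotates it one step counterclockwise. The walls cut the $c_j$ into {\em chords}. A chord joins distinct walls, and two chords meet at most once.

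Label the points where $c_0$ meets the walls in cyclic order, and carry the labels to the $c_j$ by $\phi$. Each label occurs once on each wall. Orient the walls by lifting an orientation of $\delta$. Call a label {\em rising\/} if the left side of the curve there faces the positive direction of the wall.

In a bigon, regard the caps as fat vertices and the arcs of walls as edges. By (B3) all vertices are parallel, that is, the labels run around them in the same direction. An edge joining the left sides of two curves has exactly one rising end, which is the parity rule. An {\em $x$-edge\/} is an edge leaving a vertex at the label $x$, and an {\em $x$-cycle\/} is an embedded directed cycle of these. We use the combinatorial fact \cite[Lemma 2.6.2]{CGLS} that a disk bounded by an $x$-cycle and containing only parallel vertices contains a disk face bounded by a Scharlemann cycle. We call this a {\em Scharlemann face}. Its chords are all translates of one chord. Going around the face, the index of the curve therefore changes at each edge by a fixed $g\not\equiv0\pmod N$, where $\phi^g$ takes the initial wall of the chord to its terminal wall.

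\begin{lemma}\label{exit}
Let $B$ be a bigon. Let $B_0$ be either $B$, or the part of $B$ not containing $\beta$ cut off by an arc of some $c_l$ with both ends on $\alpha$. For every label $x$, the $x$-edge from some cap of $B_0$ reaches a side of $B_0$. Moreover $B_0$ does not lie on the right of both its sides.
\end{lemma}

\proof Like $B$, the region $B_0$ has a cap. If the first claim fails, following $x$-edges gives an $x$-cycle, and so a Scharlemann face with all its chords on caps. The changes of index around this face are congruent modulo $N$ and have absolute value less than $m<N/2$. So they are equal and nonzero, and cannot add up to zero.

Now let $x$ be the last rising label along a wall. An $x$-edge could reach the right side of a curve only at a later rising label. This proves the second claim. \qed

\begin{lemma}\label{left}
A bigon of least area lies on the left of both its sides.
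\end{lemma}

\proof Let $B$ have least area and type $(0,n)$, and suppose the claim fails. By Lemma \ref{exit}, and replacing $\phi$ by $\phi^{-1}$ and reindexing if necessary, we may assume that $B$ is on the right of $\alpha$ and on the left of $\beta$.

Let $i$ be the largest index of a cap and put $j=n-i$, so $n-m<j<m$. The bigon $B'=\phi^j(B)$ has sides $\alpha'\subset c_j$ and $\beta'\subset c_{n+j}$. Its caps have indices in $(n+j-m,n]$, and one of them is $c_n$. Since $B'\neq B$ and the areas agree, $B\not\subset B'$. Take a generic path from $\beta$ through $\Int B$ to a point outside $B'$. It starts into $\Int B'$; let $z$ be the first point where it meets $\bdd B'$ again. By (B2), $z\notin\alpha'$. So $z$ lies on $\beta'$ or on a cap of $B'$, and the path arrives from the left. Let $\lambda$ be the component containing $z$ of the intersection of that side or cap with $B$.

The arc or curve $\lambda$ is not an arc with both ends on $\alpha$. Otherwise $\beta$ would be on its left, and $\lambda$ would cut off a region lying on the right of both its sides, contrary to Lemma \ref{exit}.

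Suppose $z$ lies on a cap $c_l$ of $B'$. By (B2), $m\leq l\leq n$ and $c_l\not\subset B$. This curve crosses neither $\beta$ nor a cap of $B$, so $\lambda$ has both ends on $\alpha$, a contradiction.

Hence $\lambda\subset\beta'$. Now $\beta'$ misses $c_n$, and its endpoints lie on $c_j$, outside $\Int B$. So an end of $\lambda$ lies on a cap $c_l$ of $B$. This end is not a corner of $B'$. For then $l=j$, and $\beta'$ leaves $c_j$ on the right, whereas $B$ lies on the left. So $c_l$ crosses $\beta'$ into $B'$. It crosses neither $\alpha'$ nor a cap of $B'$, since all the indices involved lie in $(n-m,n]$. An arc of $c_l$ therefore runs in $B'$ from $\beta'$ to $\beta'$. It cuts off a bigon of type $(l,n+j)$, because $n<l+m$. This bigon has smaller area, a contradiction. \qed

\begin{lemma}\label{nobigon}
There are no bigons.
\end{lemma}

\proof Let $B$ have least area and type $(0,n)$. Then $c_0$ and $c_n$ miss $\Int B$, or they would cut off a smaller bigon. By Lemma \ref{left} we may regard $\alpha$ and $\beta$ as parts of two more vertices, parallel to the caps.

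We claim that there is no Scharlemann face whose chords lie entirely on $\alpha$, $\beta$ or caps. If such a face involves a cap then $\|g\|<m$. As $\|n\|\geq m$, none of its edges joins $\alpha$ to $\beta$. All changes of index are then less than $m$ in absolute value, and we have the contradiction of Lemma \ref{exit}. If it involves no cap, then $2n\equiv0\pmod N$ and $\phi^n$ exchanges its two chords, hence exchanges $\alpha$ and $\beta$. So $\phi^n$ fixes the homology class of $\alpha\cup\beta$, and $\sum c_i=\sum c_{i+n}$, summed over the caps. These indices lie in $(n-m,n+m)$, so this contradicts Lemma \ref{homology}. The claim follows.

No label $x$ occurs on both $\alpha$ and $\beta$. Otherwise following $x$-edges would give an $x$-cycle bounding a disk that avoids the corners, contrary to the claim. On the other hand, by Lemma \ref{exit} there are at least as many edges from caps to $\alpha\cup\beta$ as there are labels. So each label occurs exactly once on $\alpha\cup\beta$, and each edge ending there comes from a cap. Both sides carry labels, since two chords cannot meet twice.

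Thus $\alpha\cup\beta$ carries all the labels in cyclic order, and the two chords through a corner are translates of each other. Cap off $\alpha\cup\beta$ by one vertex, to get a graph on the sphere with all vertices parallel. An $x$-cycle now has a Scharlemann face on each side. By the claim, each of these two faces contains a corner of $B$. Around one of them the index runs from $n$ through caps to $0$, in equal steps $g$ with $-m<g<0$. Around the other it runs from $0$ through caps to $n$, in equal steps $g'$ with $0<g'<m$.

Suppose the first face lies over $z_i$, and its chord $\sigma$ ends $\ell$ walls counterclockwise from where it starts, $0<\ell<p_i$. Then $g\equiv\ell a_i$. The next chord around the face lies on the left of $\sigma$, so $2\ell\leq p_i$. Hence $\sigma$ crosses its rotations by $1,\dots,\ell-1$ steps, and $\ell$ is the least positive integer with $\|\ell a_i\|<m$. In particular $a_i$ determines $g$. Also $\ell\geq2$. For if $\ell=1$, the two chords crossing at the corner would differ by one step, giving $\|n\|=|g|<m$.

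The same holds for the second face. As $g\neq g'$, one face lies over each of $z_1,z_2$, and $a_1\neq a_2$ and $p_1,p_2\geq4$. By Lemma \ref{triples} the type is II or III, so $a_2$ divides $N$. For the face over $z_2$ we get $0<\|\ell a_2\|<m\leq\|a_2\|=a_2$, which is impossible. \qed

\begin{prop}\label{geom}
The curves $c_0,\dots,c_{k-1}$ are disjoint, and $|c_0\cap c_k|=1$.
\end{prop}

\proof By Lemma \ref{nobigon}, $c_0$ and $c_m$ intersect minimally in $\Sigma=S[c_1,\dots,c_{m-1}]$. If $m=k$ then $\Sigma$ is a once punctured torus, so $|c_0\cap c_k|=|u_k|=1$.

Suppose $m<k$. The surface $S_m$ of Lemma \ref{handles} has positive genus, so one of its copies, say $\Sigma[c_0]$, compresses in $V|S_m$. Let $H$ be $\Sigma\times I$ together with the handle along $c_m\times1$. The handle addition lemma \cite[Lemma 2.1.1]{CGLS} says that if a compressible surface in the boundary of an irreducible manifold becomes incompressible when a curve is deleted, then adding a 2-handle along that curve yields an incompressible surface, unless it yields a sphere. Hence $(\Sigma-c_0)\times0$ compresses in $H$.

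An essential curve bounding a disk in $H$ is isotopic to $c_m$ or to the boundary of a once punctured torus containing $c_m$. Since $c_0$ cannot be isotoped off $c_m$, both lie in such a torus. There geometric and algebraic intersection numbers agree up to sign, so $u_m\neq0$. This contradicts Lemma \ref{homology}. \qed

\section{The knots with Seifert fibered surgeries}

Perturb $c$ so that its image $\gamma$ in $S/\phi$ is generic and misses the cone points. By Proposition \ref{geom},
\begin{quote}
$(**)$ every double point of $\gamma$ has weight at least $k$, and exactly one has weight $k$.
\end{quote}
The curves of Example \ref{ex} also satisfy $(**)$. We show that $(**)$ determines the unoriented curve $c$ up to isotopy and powers of $\phi$.

\begin{lemma}\label{eight}
In types I, II and III, $\gamma$ is the figure eight of Example \ref{ex}.
\end{lemma}

\proof A double point that cuts off a simple loop has weight $0$ or some $\|a_i\|$. By $(**)$ it must be the unique double point $x$ of weight $k$. Start just after a passage through $x$ and follow $\gamma$ until it first meets itself. This closes a simple loop, so it happens on the second arrival at $x$, when all of $\gamma$ has been traversed. Thus $\gamma$ is a figure eight. The sums of the $a_i$ in its two lobes are congruent to each other and to $\pm k$ modulo $N$. So each lobe contains just one point $z_i$, with $a_i=k$. Such a curve is unique up to isotopy. \qed

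\begin{lemma}\label{trefoil}
In types IV and V, condition $(**)$ determines $c$ up to isotopy, orientation and powers of $\phi$.
\end{lemma}

\proof Put $p=p_1$ and $q=p_2$. Then $N=pq$, and either $p=2$, $q=2k+1\geq5$, or $p=3$, $q=k+1\geq4$. Let $G$ be the preimage of an oriented circle through $z_1$ separating $z_2$ from $z_3$. It is a spine of $S$ punctured over $z_2$. It has $q$ vertices in a cycle, with $p$ edges from each to the next. Incoming and outgoing edges alternate around a vertex. Number the edges by $\Z/N$ so that $\phi$ adds $1$; parallel edges are congruent modulo $q$. It suffices to show that $c$ is isotopic in $S$ to a cycle of two parallel edges, since $\phi$ permutes such cycles transitively.

Represent $c$ by a reduced closed path in $G$. A passage through a vertex is a {\em peak\/} if it uses two incoming edges, and a {\em valley\/} if it uses two outgoing edges. Any other passage, read in the direction of the edges, is one of the two sharpest turns $L,R$, or goes straight on, which we write $M$ and which requires $p=3$. The turns $L,R$ follow the two kinds of complementary region of $G$. For a suitable orientation of the circle, these letters add to the edge number the amounts
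$$R=-k,\qquad L=k+p-1,\qquad M=1 .$$
The peaks and valleys cut $c$ into {\em runs}, each of which is a possibly empty word in these letters.

If two reduced paths cross along a maximal common segment, possibly a single vertex, then any curves representing them have a corresponding intersection point; compare \cite{CL}. So by $(**)$ the path $c$ and its translates have no crossing of weight less than $k$, and at most one of weight $k$. We record three sources of crossings.

(a) A maximal block $L^s$ in a nonconstant path crosses its translates by $jL$ for $1\leq j\leq s$, since the path leaves the line of $L$'s on the same side at both ends. The same holds for $R$. So every block of $R$'s gives a crossing of weight $k$. There is no $LLL$ if $p=2$, and no $LL$ if $p=3$, as these give weight $k-1$.

(b) Similarly $LM^sL$ with $s\geq1$ gives a crossing of weight $1$, so does not occur.

(c) A peak and a valley, or two letters $M$, can be translated to a common vertex in $p$ ways, and they cross in two of these. Call the two translations $j$ and $j+q$. The inequalities $\|j\|,\|j+q\|\geq k$ leave two possibilities. Either $p=3$ and the original vertices coincide, or they are adjacent and one of the crossings has weight $k$. In particular two letters $M$ are never two steps apart.

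The path $c$ is not a power of $L$ or of $R$, since it is not null-homologous in $S$. By (a)--(c), a subword without $R$ has at most three letters. It has at most two unless it contains $MM$, which gives a crossing of weight $k$.

Suppose $c$ has a peak. Every run gives a crossing of weight $k$. This comes from an $R$, or from $MM$, or else from its two ends, which are distinct vertices because the run then has at most three edges. As there is only one such crossing, there are exactly two runs, both of the last kind, and their ends are adjacent. So either both are single edges, as required, or $q=4$ and each is $LM$ or $ML$. In the latter case we may suppose that they start with the edges $0,4$, and so end with $6,10$. The incoming edge between $0$ and $4$ is $7$. The translate of the peak by $1$ therefore crosses the valley, a contradiction.

Suppose $c$ has no peak. Then it is a cyclic word whose length is a multiple of $q$ and whose letters add up to $0$ modulo $N$. It must contain $R$, so it is $R^tw$, where $w$ has one or two letters and no $R$. Thus $t\geq q-2$. Now $\|4R\|=2$ if $p=2$, and $\|3R\|=3$ if $p=3$. By (a) it follows that $(p,q)=(2,5)$ or $(3,4)$. In both cases $qR\equiv0\pmod N$, so $t<q$ by (a), and $c$ has $q$ edges. The cycle $R^q$ bounds a disk of $S$ over $z_2$, and $c$ follows it for $q-1$ edges. Pushing $c$ across this disk gives a cycle of two parallel edges. \qed

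\begin{thm}\label{main}
A hyperbolic knot $K\subset V$ with $\wind(K)=0$ has a Seifert fibered surgery if and only if, up to homeomorphism of $V$, it is the Whitehead knot or a knot of type I--V. The knots of types I--V are pairwise inequivalent. Each has exactly one Seifert fibered surgery, as given in the table.
\end{thm}

\proof The Whitehead knot has three Seifert fibered surgeries (see \cite{Wu}), and the other knots have one by Proposition \ref{exist}. Conversely, let $K$ have a Seifert fibered surgery and not be the Whitehead knot. By Lemmas \ref{fiber} and \ref{triples}, $K=K(\phi,c)$ with $k\geq2$ and $\phi$ from the table. By Lemmas \ref{eight} and \ref{trefoil}, $c$ is isotopic in $W_\phi$ to the curve of Example \ref{ex}, with the same framing. So $K$ is of type I--V. Its Seifert fibered slope is unique by Proposition \ref{one}.

Equivalent knots therefore have the same $k=\wrap(K)/2$ and homeomorphic manifolds $W_\phi$. For fixed $k$ the orbifolds distinguish all types except I and II. Since $W_\phi$ has first Betti number one, it determines $\phi$ up to conjugacy and inversion. In type I the map $\phi$ has equal rotation angles at its two fixed points, and in type II it does not. \qed

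\end{document}
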